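# A short proof of the Yang–Tuninetti inner bounds for interference channels with generalized feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Tuninetti gave an achievable region, described by thirteen inequalities, for the interference channel with generalized feedback. Their proof consists of a coding argument, a Fourier–Motzkin elimination, and a change of input distribution that removes two unwanted inequalities. We replace the last two stages by one formula for the rate split. The resulting proof is self-contained and uses only the given distribution. We also prove their more general superposition-and-binning region, deriving all its encoding and decoding estimates from one likelihood-ratio identity.

## 1. The theorem and its history

A memoryless channel $W(y_1,y_2,y_3,y_4\mid x_1,x_2)$ has two sources and two destinations. Throughout, $i\in\{1,2\}$ and $j=3-i$. Source $i$ chooses each input as a function of its message and its past observations of $Y_i$. Destination $i$ must recover that message from its observations of $Y_{i+2}$. The messages are independent and uniform. A rate pair is *achievable* if it lies in the closure of the set of pairs attainable with vanishing error probability.

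As in [1], all alphabets are finite. Logarithms are to base 2, and $P^n$ is the i.i.d. extension of $P$. Conditional laws given null events are fixed arbitrarily. A random term is $o(n)$ if its ratio to $n$ tends to zero in probability.

Fix a distribution
$$P=P_Q\,P_{V_1U_1T_1X_1|Q}\,P_{V_2U_2T_2X_2|Q}\,W. \tag{1}$$
Write $V=(V_1,V_2)$ and define
$$
\begin{aligned}
k_i&=I(V_i;Y_j\mid Q,V_j,U_j,T_j,X_j), & c_i&=I(T_i,U_i;Y_{i+2}\mid Q,V,U_j),\\
a_i&=I(T_i;Y_{i+2}\mid Q,V,U_1,U_2), & d_i&=I(T_i,U_1,U_2;Y_{i+2}\mid Q,V),\\
b_i&=I(T_i,U_j;Y_{i+2}\mid Q,V,U_i), & e_i&=I(Q,V,U_1,U_2,T_i;Y_{i+2}),\\[3pt]
g_i&=\min\{e_i,\ k_1+k_2+d_i\}, & h_i&=k_j+b_i.
\end{aligned}
$$

**Theorem 1** (Yang–Tuninetti [1, Theorem 4.1]). *A nonnegative pair $(R_1,R_2)$ is achievable if, for $i=1,2$,*
$$
\begin{aligned}
R_i&\le \min\{e_i,\ k_i+c_i\}, &&\text{(2a)}\\
R_1+R_2&\le g_i+a_j, &&\text{(2b)}\\
R_1+R_2&\le h_1+h_2, &&\text{(2c)}\\
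2R_i+R_j&\le g_i+a_i+h_j. &&\text{(2d)}
\end{aligned}
$$
*Nothing is lost by taking $T_i=X_i$.*

Expanding the minima gives exactly the thirteen inequalities of [1].

### Earlier proofs

The code is due to Tuninetti [2]. It combines Han–Kobayashi rate splitting [3] with Willems's block Markov scheme and backward decoding [4]. Its analysis gives twelve constraints on six split rates. Prabhakaran and Viswanath [5, Theorem 4(a)] also treat this scheme and state the result in terms of split rates.

To reach (2), the proof in [1] follows the route of Chong, Motani, Garg and El Gamal [6] for channels without feedback. A Fourier–Motzkin elimination, which is not written out, gives (2) together with two extra constraints,
$$R_i\le k_i+a_i+b_j. \tag{3}$$
Rate pairs violating (3) are then handled with other input distributions. I know of no shorter earlier proof of Theorem 1. Without feedback, Muramatsu [7] avoids rate splitting by using hash-based codes, but this introduces auxiliary rates that must again be eliminated.

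General coding theorems [8, 9, 10] systematize the error analysis of layered codes. They leave auxiliary parameters in their conclusions, so they do not provide the passage to (2).

### What is new

The regions and the codebook structures are those of [1]. The contribution is the proof.

1. The explicit split (4) reaches every point of (2) with the given distribution. There is no elimination, no redundancy argument and no second distribution. This also bypasses an incorrect step in [1, Appendix A], described at the end of Section 2.
2. The binning region, Theorem 2 below, follows from the single identity (11). It replaces the separate covering and decoding calculations in Appendices D–G of [1], including the evaluation of 28 error events one at a time.

Several ingredients are known. Rini, Tuninetti and Devroye [11] remark that a decoding constraint can be dropped when the relevant rates are zero. Likelihood encoding with Jensen's inequality comes from Yassaee, Aref and Gohari [12]. Comparison with an idealized distribution is the method of Song, Cuff and Poor [13]; see [14] for Marton codebooks. No coding theorem, covering lemma or packing lemma is assumed below.

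## 2. Proof of Theorem 1

### Step 1: the split

Given a pair satisfying (2), put
$$\boxed{\,r_i=\max\{0,\ \ R_i-a_i,\ \ R_1+R_2-h_i-a_j\}.\,} \tag{4}$$
We claim that
$$R_i+r_j\le g_i \qquad\text{and}\qquad R_i+r_j\le h_i+r_i. \tag{5}$$
Indeed, $R_i+r_j$ is the largest of
$$R_i,\qquad R_1+R_2-a_j,\qquad 2R_i+R_j-h_j-a_i .$$
These are at most $g_i$ by (2a), (2b) and (2d) respectively, where the first uses $c_i\le d_i$. They are also at most $h_i+r_i$. The first is at most $a_i+r_i$, and $a_i\le b_i\le h_i$. The second is at most $h_i+r_i$ by (4). The third is at most $h_i+(R_i-a_i)$ by (2c). This proves (5).

Split $R_i$ into three nonnegative parts,
$$v_i=\min\{R_i,r_i,k_i\},\qquad u_i=\min\{R_i,r_i\}-v_i,\qquad t_i=R_i-\min\{R_i,r_i\}.$$
Then $v_i\le k_i$ and $v_i+u_i\le r_i$. Moreover,
$$t_i>0\ \Rightarrow\ t_i=R_i-r_i,\qquad\qquad u_i>0\ \Rightarrow\ v_i=k_i. \tag{6}$$

### Step 2: the code

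Fix $\theta\in(0,1)$ and $N\ge1$, and use $N+1$ blocks of length $n$. In each of the first $N$ blocks, source $i$ has a new $V_i$-message, $U_i$-message and $T_i$-message. Their lengths are $\lfloor\theta nv_i\rfloor$, $\lfloor\theta nu_i\rfloor$ and $\lfloor\theta nt_i\rfloor$ bits. The messages of blocks $0$ and $N+1$ are fixed all-zero strings.

Each block has an independent random codebook of words of length $n$, arranged as
$$T_1\leftarrow U_1\leftarrow V_1\leftarrow Q\rightarrow V_2\rightarrow U_2\rightarrow T_2 .$$
There is one $Q$-word for each pair of $V$-messages of the *previous* block. Along each arrow, a word has one child for each value of the corresponding *current* message. Each word is drawn independently from $P^n$ conditioned on its ancestors. Source $i$ draws its input from $P^n_{X_i|QV_iU_iT_i}$, given the words its messages select.

There are two kinds of decoding.

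* **Source $j$**, after each block, knows the $Q$-word and its own words. It chooses the $V_i$-message that maximizes $P^n(Y_j\mid Q,V_i,V_j,U_j,T_j,X_j)$. It uses this message to select the next $Q$-word.
* **Destination $i$** decodes the blocks in reverse order. It knows both current $V$-messages, from the $Q$-index of the next block or, in block $N+1$, by convention. It chooses the indices of $Q,U_1,U_2,T_i$ that maximize $P^n(Y_{i+2}\mid Q,V,U_1,U_2,T_i)$. It errs if the index of $Q$, $U_i$ or $T_i$ is wrong.

Compare this system with one in which every terminal is handed the true values of the messages it should already have decoded. The two agree until the first error. Since $N$ is fixed, it suffices to show that each decoding step of the aided system fails with probability tending to zero.

### Step 3: the errors

Consider one decoder, with true words $w$ and observation $y$. A rival candidate occupies the same codebook positions as $w$ on a set $C$ of variables, and different positions on the remaining set $D$. By the construction and (1), its words $w'_D$ have law $P^n(\cdot\mid w_C)$ given $(w,y)$. Hence its likelihood has conditional mean $P^n(y\mid w_C)$.

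By Markov's inequality and the law of large numbers, the conditional probability that one of $2^{\theta n\rho}$ such rivals ties or beats $w$ is at most
$$2^{\theta n\rho}\,\frac{P^n(y\mid w_C)}{P^n(y\mid w)}=2^{\,n(\theta\rho-I(D;Y\mid C))+o(n)}.$$
By bounded convergence, the unconditional probability tends to zero whenever $0<\rho\le I(D;Y\mid C)$.

A rival can branch off from the true path only at a message of positive rate. The following table therefore lists all possible errors. The first row is for source $j$ and the others are for destination $i$. Each row has at most $2^{\theta n\rho}$ rivals, and the third column uses (6).

| $D$ | Possible only if | $\rho$ | $I(D;Y\mid C)$ |
|---|---|---|---|
| $V_i$ | $v_i>0$ | $v_i$ | $k_i$ |
| $T_i$ | $t_i>0$ | $t_i=R_i-r_i$ | $a_i$ |
| $T_i,U_j$ | $t_i,u_j>0$ | $t_i+u_j\le R_i-r_i+r_j-k_j$ | $b_i$ |
| $T_i,U_i$ | $u_i>0$ | $t_i+u_i=R_i-k_i$ | $c_i$ |
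| $T_i,U_i,U_j$ | $u_i,u_j>0$ | $t_i+u_i+u_j\le R_i+r_j-k_1-k_2$ | $d_i$ |
| all | $v_1+v_2>0$ | $R_i+v_j+u_j\le R_i+r_j$ | $e_i$ |

In each row that can occur, $\rho$ is positive and at most the last entry. Row 1 follows from $v_i\le k_i$, row 2 from (4), row 4 from (2a), and rows 3, 5 and 6 from (5). Thus the average error probability tends to zero.

Some fixed value of the codebooks and the encoders' random seeds does at least as well as the average. As $n\to\infty$, the rates tend to $\theta R_iN/(N+1)$. Letting $\theta\to1$ and $N\to\infty$ proves achievability.

Finally, replace $T_i$ by $X_i$. By (1), $k_i=I(V_i;Y_j\mid Q,X_j)$ is unchanged. Also, $T_i$ and $Y_{i+2}$ are independent given $(Q,V,U_1,U_2,X_i)$, so none of $a_i,\dots,e_i$ decreases. The region can only grow. ∎

With $V_1,V_2$ constant, this also proves the compact Han–Kobayashi bound of [6].

**Remark on (3).** Imposing row 3 at destination $j$ even when $t_j=0$ forces $u_i\le b_j$. Together with rows 1 and 2, this gives (3). The split (4) can pass beyond (3) because, when $t_j=0$, that error cannot occur.

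Appendix A of [1] instead argues that every point of (2) violating (3) for $i=1$ lies in a second region, on which $R_1\le c_1$. That inclusion is false in general. Let $Q,U_2$ be constant and $T_i=X_i$. Let $X_1=(V_1,U_1)$ and $X_2=V_2$ each consist of two independent fair bits. Take $Y_2=V_1$, $Y_3=X_1$ and $Y_1=Y_4=X_2$. Then
$$(k_1,a_1,b_1,c_1,d_1,e_1)=(1,0,0,1,1,2),\qquad (k_2,a_2,b_2,c_2,d_2,e_2)=(2,0,0,0,0,2).$$
The pair $(3/2,0)$ satisfies (2) and violates (3), yet $R_1>c_1$. The proof above reaches it with $(v_1,u_1,t_1)=(1,\tfrac12,0)$.

## 3. The superposition-and-binning region

Section 4.2 of [1] gives a more general region, which it leaves in terms of split rates and bin rates. Write $S=(S_1,S_2)$ and fix
$$P=P_{QS}\,P_{V_1U_1T_1Z_1X_1|QS}\,P_{V_2U_2T_2Z_2X_2|QS}\,W. \tag{7}$$
Let $\underline X_j=(Q,S,V_j,U_j,T_j,Z_j,X_j)$ denote what source $j$ knows.

Call the eleven auxiliary variables *layers*. Each layer $A$ has a set $A^-$ of ancestors:
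$$Q^-=\varnothing,\quad S_i^-=V_i^-=\{Q\},\quad U_i^-=\{Q,V_i\},\quad T_i^-=\{Q,V_i,U_i\},\quad Z_i^-=\{Q,S_i,V_i\}.$$
A set $C$ of layers is *closed* if it contains the ancestors of its members. For closed $C$ and a random variable $Y$, put
$$F(C;Y)=\sum_{A\in C}H(A\mid A^-)-H(C\mid Y).$$
Write $F(C)$ when $Y$ is constant.

Take nonnegative message rates $v_i,u_i,t_i,z_i$ and nonnegative bin rates $\beta_A$, with $\beta_Q=0$. For a set $E$ of layers, let $\beta(E)=\sum_{A\in E}\beta_A$. Destination $i$ will search the closed set
$$\mathcal A_i=\{Q,S_i,V_i,U_i,T_i,Z_i,V_j,U_j\}.$$
The message rates $\sigma_A$ unknown to it in these layers are, in the same order,
$$v_1+v_2,\quad z_i,\quad 0,\quad u_i,\quad t_i,\quad 0,\quad 0,\quad u_j.$$

**Theorem 2** (Yang–Tuninetti [1, Section 4.2]). *The pair $R_i=v_i+u_i+t_i+z_i$ is achievable if the following conditions hold for $i=1,2$.*

*Encoding:*
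$$
\begin{aligned}
\beta_{S_1}+\beta_{S_2}&\ge I(S_1;S_2\mid Q), &&\text{(8a)}\\
\beta(E)&\ge I(E;S\mid Q)\quad\text{for }E=\{V_i\},\ \{V_i,U_i\},\ \{V_i,U_i,T_i\}, &&\text{(8b)}\\
\beta_{Z_i}&\ge I(Z_i;S_j,U_i,T_i\mid Q,S_i,V_i). &&\text{(8c)}
\end{aligned}
$$

*Decoding at source $j$:*
$$
\begin{aligned}
z_i+\beta_{Z_i}&\le I(Z_i;Y_j\mid \underline X_j,V_i)+I(Z_i;S_j\mid Q,S_i,V_i),\\
v_i+\beta_{V_i}+z_i+\beta_{Z_i}&\le I(V_i,Z_i;Y_j\mid \underline X_j)+I(Z_i;S_j\mid Q,S_i,V_i)+I(V_i;S\mid Q).
\end{aligned}\tag{9}
$$

*Decoding at destination $i$: for every closed $C\subseteq\mathcal A_i$ that does not contain both $S_i$ and $T_i$,*
$$\sum_{A\in\mathcal A_i\setminus C}(\sigma_A+\beta_A)\le F(\mathcal A_i;Y_{i+2})-F(C;Y_{i+2}). \tag{10}$$

**Correspondence with [1].** Our $v_i,u_i,t_i,z_i$ are $R_{i0c},R_{i0n},R_{iin},R_{iic}$ there, and the $\beta_A$ are the primed rates. For $i=1$, the sets $C$ in (10) are exactly the 28 sets tabulated in Appendix G. The right side of (10) equals
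$$I(\mathcal A_1\setminus C;Y_3\mid C)+F(\mathcal A_1)-F(C).$$
This is the bound derived in that appendix, where $F(\mathcal A_1)$ and $F(C)$ are called $\Delta^{(1)}$ and $\Delta^{(1)}_{C}$.

The final list in that appendix miscopies two quantities computed just before it. It drops $I(V_2,U_2;S_1\mid Q)$ from $\Delta^{(1)}$, and it drops the conditioning on $V_1$ from $I(U_1;S_1,Z_1\mid Q,V_1)$. We use the values as derived.

## 4. Proof of Theorem 2

### One identity

Give each layer a finite index set. For each layer $A$ and each choice of indices on $A^-\cup\{A\}$, draw a word independently from $P^n$ conditioned on its ancestor words. An index tuple $m$ then selects words $w(m)$. On a closed set $C$ their law is
$$G(w_C)=\prod_{A\in C}P^n(w_A\mid w_{A^-}),$$
which is positive wherever $P^n(w_C)$ is. Define
$$L_C(m,y)=\frac{P^n(w_C(m)\mid y)}{G(w_C(m))},$$
and write $L_C(m)$ when there is no observation $y$.

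For closed $B$, say that the codebook is *planted at $m$ on $B$* if $w_B(m)$ is drawn from $P^n$ and all other words are drawn by the usual rule. This law has density $L_B(m)$ with respect to the ordinary codebook law. We allow an observation $y$ such that $(w_B(m),y)$ has law $P^n$ and, given $w_B(m)$, $y$ is independent of the codebook.

Suppose the codebook is planted in this way, and let $\mathcal A\subseteq B$ be closed. The *overlap* of a tuple $m'$ with $m$ is the set $C$ of layers $A\in\mathcal A$ such that $m'$ and $m$ agree on $A^-\cup\{A\}$. It is closed. Given $w_B(m)$ and $y$, the words $w'$ of $m'$ on $\mathcal A\setminus C$ have law $G(w_C,w')/G(w_C)$. Summing over the support of this law gives
$$
\begin{aligned}
\mathbb E\big[L_{\mathcal A}(m',y)\ \big|\ w_B(m),y\big]
&=\sum_{w'}\frac{G(w_C,w')}{G(w_C)}\cdot\frac{P^n(w_C,w'\mid y)}{G(w_C,w')}\\
&=L_C(m,y)=2^{\,nF(C;Y)+o(n)}.
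\end{aligned}\tag{11}
$$
The last step is the law of large numbers.

**Lemma 3 (decoding).** *In this setting, fix at most $2^{n\rho+O(1)}$ tuples $m'$ with overlap $C$. If $\rho<F(\mathcal A;Y)-F(C;Y)$, the probability that one of them satisfies $L_{\mathcal A}(m',y)\ge L_{\mathcal A}(m,y)$ tends to zero.*

*Proof.* By (11) and Markov's inequality, the conditional probability is at most $2^{n\rho+O(1)}L_C(m,y)/L_{\mathcal A}(m,y)$. This tends to zero in probability, and bounded convergence applies. ∎

**Lemma 4 (encoding).** *Let $B\subset B'$ be closed, and let the codebook be planted on $B$ at a given tuple. Let $M$ be the set of extensions of that tuple to $B'$ in which each new index ranges over a prescribed bin of size at least $2^{n\beta_A}$. Choose $m\in M$ with probability proportional to*
$$\lambda(m)=L_{B'}(m)/L_B(m),$$
*or arbitrarily if all weights vanish. Suppose that*
$$\beta(C\setminus B)>F(C)-F(B)\quad\text{for all closed }C\text{ with }B\subsetneq C\subseteq B'. \tag{12}$$
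*Let $\nu$ be the resulting joint law of the codebook and $m$. Let $\mu$ be the law in which $m$ is uniform on $M$ and the codebook is planted at $m$ on $B'$. Then $\|\mu-\nu\|_1\to0$.*

*Proof.* Let $K$ be the average of $\lambda$ over $M$, and let $\pi$ be the codebook law planted on $B$. Then
$$\mu=\pi\,\lambda(m)/|M|=K\nu .$$
At most a fraction $2^{-n\beta(C\setminus B)}$ of $M$ has overlap $C$ with a given $m$, and $L_B$ is constant on $M$. So (11), applied on $B'$, gives
$$\mathbb E_\mu[K\mid m,w_{B'}(m)]\le\sum_{\substack{B\subseteq C\subseteq B'\\ C\text{ closed}}}2^{-n\beta(C\setminus B)}\frac{L_C(m)}{L_B(m)}=1+\eta_n .$$
The term $1$ comes from $C=B$, and $\eta_n\to0$ in probability by (12). By Jensen's inequality,
$$\sum\sqrt{\mu\nu}=\mathbb E_\mu K^{-1/2}\ge\mathbb E_\mu(1+\eta_n)^{-1/2}\to1 .$$
By Cauchy–Schwarz,
$$\|\mu-\nu\|_1^2\le\sum(\sqrt\mu-\sqrt\nu)^2\sum(\sqrt\mu+\sqrt\nu)^2=4-4\Big(\sum\sqrt{\mu\nu}\Big)^2\to0. \qquad∎$$

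### The code

Multiply every message rate by $\theta\in(0,1)$, and increase every bin rate except $\beta_Q$ by $\varepsilon>0$. All of (8) becomes strict. For small enough $\varepsilon$, so does every inequality in (9) and (10) whose left side contains a positive message rate. Round message lengths down and bin-index lengths up to whole bits.

Use $N+1$ blocks with independent codebooks, as in Section 2. The layers $V_i,U_i,T_i,Z_i$ carry the four current messages of source $i$. The layer $Q$ carries both previous $V$-messages, and $S_i$ carries the previous $Z_i$-message. The index of a layer is a pair (message, bin index). As before, it suffices to analyse one block with all earlier decisions supplied correctly.

**Encoding.** The ordinary codebook is already planted on $\{Q\}$. With the messages fixed, select the bin indices by five applications of Lemma 4. Steps 2 and 3 have $i=1$, and steps 4 and 5 have $i=2$. By (7), the weights and conditions are as follows.

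| Step | New layers | Weight $\lambda$ | (12) follows from |
|---|---|---|---|
| 1 | $S_1,S_2$ | $\dfrac{P^n(S_1,S_2\mid Q)}{P^n(S_1\mid Q)\,P^n(S_2\mid Q)}$ | (8a) and $\varepsilon>0$ |
| 2, 4 | $V_i,U_i,T_i$ | $\dfrac{P^n(V_i,U_i,T_i\mid Q,S)}{P^n(V_i,U_i,T_i\mid Q)}$ | (8b) |
| 3, 5 | $Z_i$ | $\dfrac{P^n(Z_i\mid Q,S,V_i,U_i,T_i)}{P^n(Z_i\mid Q,S_i,V_i)}$ | (8c) |

Both sources perform step 1 with the same random seed. Each remaining step involves only words known to the source performing it. Source $i$ then draws its input from $P^n_{X_i|QSV_iU_iT_iZ_i}$.

Applying the same random operation to two laws does not increase their total variation distance. The five approximation errors therefore add. So, at a vanishing cost in probability, we may assume that the codebook is planted at the selected tuple on all eleven layers. By (7), the selected words, the inputs and the outputs then have law $P^n$. Lemma 3 now applies to every decoder.

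**Source $j$.** It takes $\mathcal A=\{Q,S_i,V_i,Z_i\}$ and $Y=(\underline X_j,Y_j)$, and maximizes $L_{\mathcal A}$ over the indices of $V_i$ and $Z_i$. For a candidate with a wrong message, $D=\mathcal A\setminus C$ is $\{Z_i\}$ or $\{V_i,Z_i\}$. The threshold in Lemma 3 is
$$\sum_{A\in D}H(A\mid A^-)-H(D\mid C,\underline X_j,Y_j).$$
Since $(V_i,Z_i)$ is independent of $\underline X_j$ given $(Q,S)$, these two thresholds are the right sides of (9).

**Destination $i$.** Decoding backward, it knows the current messages in $V_1,V_2,Z_i$. It maximizes $L_{\mathcal A_i}(\cdot,y_{i+2})$ over the remaining messages and all bin indices of $\mathcal A_i$. It errs if the message in $Q$, $S_i$, $U_i$ or $T_i$ is wrong. The overlap of such a candidate omits $S_i$ or $T_i$, so (10) applies to it.

In both cases, the left side of the relevant inequality bounds the exponent of the number of rivals. An erroneous candidate has a wrong message, so that left side contains a positive message rate, and the inequality is strict. By Lemma 3, every decoding error probability tends to zero.

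Fix good codebooks and random seeds. Letting $\theta\to1$ and $N\to\infty$ completes the proof. ∎

## References

Section, theorem and appendix numbers for [1] refer to the arXiv version of June 2010.

1. S. Yang and D. Tuninetti, *Interference channel with generalized feedback (a.k.a. with source cooperation). Part I: Achievable region*, arXiv:1006.1667.
2. D. Tuninetti, *On interference channel with generalized feedback (IFC-GF)*, Proc. IEEE ISIT, 2007.
3. T. S. Han and K. Kobayashi, *A new achievable rate region for the interference channel*, IEEE Trans. Inf. Theory 27 (1981), 49–60.
4. F. M. J. Willems, *Informationtheoretical results for the discrete memoryless multiple access channel*, Ph.D. thesis, KU Leuven, 1982.
5. V. M. Prabhakaran and P. Viswanath, *Interference channels with source cooperation*, arXiv:0905.3109.
6. H.-F. Chong, M. Motani, H. K. Garg and H. El Gamal, *On the Han–Kobayashi region for the interference channel*, IEEE Trans. Inf. Theory 54 (2008), 3188–3195.
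7. J. Muramatsu, *On the achievability of interference channel coding*, arXiv:2201.10756.
8. S. Rini and A. Goldsmith, *A unified graphical approach to random coding for multi-terminal networks*, arXiv:1107.4705.
9. S.-H. Lee and S.-Y. Chung, *A unified approach for network information theory*, arXiv:1401.6023.
10. Y. Liu and C. T. Li, *One-shot coding over general noisy networks*, arXiv:2402.06021.
11. S. Rini, D. Tuninetti and N. Devroye, *State of the cognitive interference channel: a new unified inner bound*, arXiv:0910.3028.
12. M. H. Yassaee, M. R. Aref and A. Gohari, *A technique for deriving one-shot achievability results in network information theory*, arXiv:1303.0696.
13. E. C. Song, P. Cuff and H. V. Poor, *The likelihood encoder for lossy compression*, arXiv:1408.4522.
14. Z. Goldfeld, G. Kramer and H. H. Permuter, *Broadcast channels with privacy leakage constraints*, arXiv:1504.06136.
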